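# A short proof of Ueda's correspondence between KMS states and scaling traces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ueda proved that the locally normal KMS states of an inductive flow on atomic $W^*$-algebras correspond bijectively to scaling traces on an inductive limit of crossed products. We give a short proof that uses neither modular theory nor atomicity. His descriptions of these states by harmonic functions and by $K_0$ then all reduce to one linear equation.

## 1. Known results and what is new

The main theorem of [U] is Theorem 3.7. It identifies the locally normal KMS states on $A=\varinjlim A_n$ with the scaling traces on $\widetilde A=\varinjlim A_n\bar\rtimes G$. Theorems 4.7, 4.8 and 5.5 of [U] translate this into branching graphs and $K$-theory. Numbering and comparisons refer to the arXiv version.

The only earlier proof I know is Ueda's. To construct the trace, it cuts each $A_n$ down to the support of the state, identifies the modular group and forms the dual weight. It then applies Takesaki's conditional expectation theorem and perturbs the weight by an unbounded operator. A double truncation carries the trace property to $\widetilde A$. The converse uses analytic elements and a Phragmén–Lindelöf argument.

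The underlying principle is due to Takesaki [T1] and Connes [C]. Its $C^*$-algebraic form goes back to Kishimoto and Kumjian [KK]; see Thomsen [Th1], and [Th2, Lemma 3.1] for a direct argument in the periodic case. Mukohara and Suzuki [MS] recently gave a proof for crossed products by $\mathbb R$, remarking that the almost periodic case is easy. These $C^*$-results concern norm-continuous flows and densely defined traces, so as stated they do not contain Ueda's theorem. His flow need not be norm continuous, and his traces are infinite at $1\in\widetilde A$ unless $G$ is trivial.

This note contributes the following.

1. **A direct proof on the limit algebra** (§3). The trace property is the interchange of two nonnegative sums, and the KMS function is an explicit absolutely convergent series. None of the tools listed above is needed.
2. **Weaker hypotheses.** The $A_n$ may be arbitrary $W^*$-algebras. Atomicity, separability and finiteness of the partition functions are dropped.
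3. **One proof of the three other theorems** (§4).

Two ingredients are classical, and I claim no novelty for them. One is the realization of a crossed product as a fixed-point algebra in $A_n\bar\otimes B(L^2(G))$, with trace obtained by restricting a product weight [T1, C, CT]. The other is the KMS identity (4) for eigenoperators [T2, D]. What we need of both is proved below. No result of [U] is used.

## 2. The theorem

Fix $\beta\in\mathbb R$ and a subgroup $\Gamma$ of the multiplicative group $(0,\infty)$, with the discrete topology. Let $G$ be its compact dual, with Haar probability measure. The formula $\langle s,t\rangle=s^{it}$ maps $\mathbb R$ onto a dense subgroup of $G$.

Let $A_0\subset A_1\subset\cdots$ be $W^*$-algebras with unital normal inclusions, and let $A$ be their $C^*$-inductive limit. Let $\alpha$ be an action of $G$ on $A$ that preserves each $A_n$ and is pointwise $\sigma$-weakly continuous on it. A bounded functional on such an inductive limit is *locally normal* if it is normal at every level.

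**KMS states.** Let $K_\beta$ be the set of locally normal states $\omega$ on $A$ that are invariant under $(\alpha^t)_{t\in\mathbb R}$ and satisfy the following condition. For all $a,b\in A$ there is a bounded continuous function $F$ on the closed strip between $\mathbb R$ and $\mathbb R+i\beta$, holomorphic in the interior, with

$$F(t)=\omega(b\,\alpha^t(a)),\qquad F(t+i\beta)=\omega(\alpha^t(a)\,b)\qquad(t\in\mathbb R).\tag{1}$$

**Crossed products.** Put $B_n=A_n\bar\otimes B(L^2(G))$ and $B=\varinjlim B_n$. For $a\in A_n$, let $\pi(a)\in B_n$ be multiplication by the function $g\mapsto\alpha^{g^{-1}}(a)$. This extends to an embedding $\pi:A\to B$. Let $\lambda(g)=1\otimes\lambda_g$ be left translation, so that $\lambda(g)\pi(a)\lambda(g)^*=\pi(\alpha^g(a))$.

The crossed product $\widetilde A_n$ is the von Neumann subalgebra of $B_n$ generated by $\pi(A_n)$ and $\lambda(G)$. Let $\widetilde A$ be the norm closure of $\bigcup_n\widetilde A_n$.

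The functions $\chi_s=\overline{\langle s,\cdot\rangle}$, $s\in\Gamma$, form an orthonormal basis of $L^2(G)$. Let $E_{rs}$ be the corresponding matrix units and put $e_s=1\otimes E_{ss}$. Then

$$\lambda(g)=\sum_s\langle s,g\rangle e_s,\qquad e_s=\int_G\overline{\langle s,g\rangle}\,\lambda(g)\,dg\in\widetilde A_0 .$$

The dual action $\theta^\gamma$, $\gamma\in\Gamma$, is conjugation by the operator of multiplication by $\chi_\gamma$. It fixes $\pi(A)$ pointwise and sends $e_s$ to $e_{\gamma s}$.

**Scaling traces.** Let $T_\beta$ be the set of weights $\tau:\widetilde A_+\to[0,\infty]$ with $\tau(x^*x)=\tau(xx^*)$ for all $x\in\widetilde A$, such that

- (i) $y\mapsto\tau(xyx^*)$ is normal on $(\widetilde A_n)_+$ for all $x\in\widetilde A$ and all $n$;
- (ii) $\tau\circ\theta^\gamma=\gamma^\beta\tau$ for all $\gamma\in\Gamma$;
- (iii) $\tau(e_1)=1$.

**Matrix entries.** Each $x\in B_n$ has entries $x_{rs}\in A_n$, defined by $e_rxe_s=x_{rs}\otimes E_{rs}$. The maps $x\mapsto x_{rs}$ are normal contractions, so they extend to contractions $B\to A$. By continuity the usual rules hold on $B$:

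$$(x^*)_{sr}=(x_{rs})^*,\qquad (xe_qy)_{rs}=x_{rq}y_{qs},\qquad \theta^\gamma(x)_{\gamma r,\gamma s}=x_{rs}.\tag{2}$$

We write $x_{rs}^*$ for $(x_{rs})^*$.

> **Theorem A.** The formulas
> $$\tau_\omega(x)=\sum_{s\in\Gamma}s^\beta\,\omega(x_{ss})\quad(x\in\widetilde A_+),\qquad \omega_\tau(a)=\tau(e_1\pi(a)e_1)\quad(a\in A_+)$$
> define mutually inverse affine bijections between $K_\beta$ and $T_\beta$.

**This contains [U, Theorem 3.7].** There $A_0=\mathbb C$ and $A_n=\prod_zB(H_z)$. The flow is $\operatorname{Ad}\rho_z^{it}$ on $B(H_z)$, where the $\rho_z$ are diagonalizable and their eigenvalues generate $\Gamma$. The spectral decompositions extend the flow to $G$ on each $A_n$, and these extensions are compatible because $\mathbb R$ is dense in $G$.

In that setting the invariance required in $K_\beta$ is automatic. For $\beta\ne0$, take $b=1$ in (1): then $F$ extends periodically to a bounded entire function, so it is constant. For $\beta=0$, the state is tracial and the flow is inner on each $A_n$. Thus $K_\beta$ and $T_\beta$ are Ueda's $K_\beta^{\rm ln}(\alpha^t)$ and $TW_\beta^{\rm ln}(\widetilde\alpha^\gamma)$.

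The maps are also his. His trace applies the slice map $\omega\otimes\mathrm{id}$, which sends $x$ to a matrix with diagonal entries $\omega(x_{ss})$, and then the weight $e_s\mapsto s^\beta$.

## 3. Proof of Theorem A

Write $A(s)=\{a\in A:\alpha^g(a)=\langle s,g\rangle a\text{ for all }g\in G\}$.

**Lemma 1.** *We have $\widetilde A_n=\{x\in B_n: x_{rs}\in A(r/s)\text{ for all }r,s\}$. Every $x\in\widetilde A$ satisfies*

$$x_{rs}\in A(r/s),\qquad e_rxe_s=e_r\pi(x_{rs})e_s .$$

*Proof.* By the definition of $\pi$,

$$\pi(a)_{rs}=\int_G\overline{\langle r/s,g\rangle}\,\alpha^g(a)\,dg\qquad(a\in A_n).\tag{3}$$

This element lies in $A(r/s)$, and it equals $a$ if $a\in A(r/s)$.

The set $N$ in the statement is the fixed-point algebra of the automorphisms $\alpha^g\otimes\operatorname{Ad}\lambda_g^*$, so it is a von Neumann algebra. It contains $\pi(A_n)$ and $\lambda(G)$, hence $\widetilde A_n$. Conversely, for $x\in N$, (3) gives $e_rxe_s=e_r\pi(x_{rs})e_s\in\widetilde A_n$. Since $\sum_s e_s=1$, it follows that $x\in\widetilde A_n$. The two displayed properties pass to norm limits. ∎

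**Lemma 2.** *If $\varphi$ is a locally normal functional on $\widetilde A$ and $x,y\in\widetilde A$, then $\varphi(x\,\cdot\,y)$ is locally normal. In particular,*

$$\varphi(x\lambda(t)y)=\sum_s s^{it}\varphi(xe_sy)\qquad(t\in\mathbb R),$$

*and the series converges absolutely.*

*Proof.* The first claim is clear for $x,y\in\bigcup_m\widetilde A_m$, and a norm limit of normal functionals is normal. For the second, restrict to $\lambda(G)''\cong\ell^\infty(\Gamma)$, whose predual is $\ell^1(\Gamma)$. ∎

### Step 1. If $\omega\in K_\beta$, then $\tau_\omega\in T_\beta$.

Each $\varphi_s(x)=\omega(x_{ss})$ is a locally normal state on $\widetilde A$. So $\tau_\omega=\sum_ss^\beta\varphi_s$ is a weight, and it satisfies (i) by Lemma 2. Property (ii) follows from (2), and (iii) is clear.

Take $a\in A(q)$ and $b=a^*$ in (1). Then $F(\zeta)=q^{i\zeta}\omega(a^*a)$ on $\mathbb R$, hence on the whole strip. At $\zeta=i\beta$ this reads

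$$\omega(a^*a)=q^{\beta}\,\omega(aa^*)\qquad(a\in A(q)).\tag{4}$$

Now let $x\in\widetilde A$. Expand by Lemma 2 with $t=0$, and apply (4) to $x_{rs}\in A(r/s)$:

$$\tau_\omega(x^*x)=\sum_s\sum_r s^\beta\,\omega(x_{rs}^*x_{rs})=\sum_r\sum_s r^\beta\,\omega(x_{rs}x_{rs}^*)=\tau_\omega(xx^*).$$

The sums may be interchanged because all terms are nonnegative.

### Step 2. If $\tau\in T_\beta$, then $\omega_\tau\in K_\beta$.

Since $\tau(e_s)=s^\beta<\infty$, the map $x\mapsto\tau(e_sxe_s)$ extends from $\widetilde A_+$ to a positive functional $f_s$. It is locally normal by (i). Moreover,

$$f_s\circ\theta^s=s^\beta f_1,\qquad f_1(ye_sx)=f_s(xe_1y)\qquad(x,y\in\widetilde A).\tag{5}$$

The first identity follows from (ii). For $y=x^*$ the second is the trace property applied to $e_sxe_1$, and the general case follows by polarization.

Thus $\omega=\omega_\tau=f_1\circ\pi$ is a locally normal state. Since $\lambda(t)e_1=e_1=e_1\lambda(t)$, a factor $\lambda(t)$ at either end of the argument of $f_1$ can be dropped. In particular, $\omega$ is invariant.

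Fix $a,b\in A$ and omit $\pi$ from the notation. By (5),

$$c_s:=f_1(be_sa)=f_s(ae_1b)=s^\beta f_1(ae_{1/s}b).$$

Lemma 2 therefore gives two absolutely convergent expansions:

$$\omega(b\,\alpha^t(a))=f_1(b\lambda(t)a)=\sum_sc_s\,s^{it},$$

$$\omega(\alpha^t(a)\,b)=f_1(a\lambda(-t)b)=\sum_sc_s\,s^{-\beta}s^{it}.$$

On the strip, $|s^{i\zeta}|\le1+s^{-\beta}$. Hence $F(\zeta)=\sum_sc_s\,s^{i\zeta}$ converges absolutely and uniformly there, and it is the function required in (1).

### Step 3. The maps are mutually inverse.

Let $\omega\in K_\beta$ and $a\in A_n$. The continuous function $g\mapsto\omega(\alpha^g(a))$ is constant on the dense image of $\mathbb R$, hence on $G$. By (3),

$$\omega_{\tau_\omega}(a)=\omega(\pi(a)_{11})=\int_G\omega(\alpha^g(a))\,dg=\omega(a).$$

So $\omega_{\tau_\omega}=\omega$ by norm density.

Let $\tau\in T_\beta$ and $x\in\widetilde A_+$. Using in turn (i), the trace property, Lemma 1 and (5), we get

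$$\tau(x)=\sum_s\tau(x^{1/2}e_sx^{1/2})=\sum_sf_s(x)=\sum_sf_s(\pi(x_{ss}))=\sum_ss^\beta\omega_\tau(x_{ss}).$$

So $\tau=\tau_{\omega_\tau}$. Both maps are visibly affine. ∎

**Remark 3.** Let $\omega$ be a locally normal invariant state that satisfies (4) only for $a\in A_n\cap A(q)$, for all $n$ and $q$. By norm continuity, (4) then holds for every entry of every element of $\widetilde A$. This is all that Step 1 and the first half of Step 3 use. Hence $\omega=\omega_{\tau_\omega}\in K_\beta$ by Step 2. In particular, it makes no difference whether the KMS condition is imposed on $A$ or on each $A_n$.

## 4. Branching graphs and $K_0$

We now take the setting of [U, §§4–5]. The group $\Gamma$ is countable, and $A_n=\prod_{z\in Z_n}B(H_z)$ with $Z_n$ countable and $d(z)=\dim H_z<\infty$. The flow is $\operatorname{Ad}\rho_z^{it}$ on $B(H_z)$, where $\rho_z$ is positive with spectrum in $\Gamma$. Also $A_0=\mathbb C$, $Z_0=\{o\}$ and $\rho_o=1$.

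Put $Z=\bigsqcup_nZ_n$ and $d_\beta(z)=\operatorname{Tr}\rho_z^{-\beta}$. Write $1_z$ for the unit of the block $z$. For $z\in Z_{n+1}$ and $w\in Z_n$, the *link* of the flow is

$$\kappa(z,w)=\operatorname{Tr}(\rho_z^{-\beta}1_w)/d_\beta(z).$$

Decompose $H_z$ as an $A_n$-module, with multiplicity spaces $M_{zw}$. Differentiating the flow shows that $\log\rho_z-\bigoplus_w(\log\rho_w)\otimes1$ commutes with $A_n$. Therefore

$$H_z=\bigoplus_wH_w\otimes M_{zw},\qquad\rho_z=\bigoplus_w\rho_w\otimes\rho_{zw},\tag{6}$$

where $\rho_{zw}$ is positive with spectrum in $\Gamma$. Let $H_z(q)$ and $M_{zw}(q)$ be the $q$-eigenspaces of $\rho_z$ and $\rho_{zw}$.

**The extended graph.** By Lemma 1, an element $x\in B_n$ belongs to $\widetilde A_n$ exactly when $x_{rs}H_z(q)\subset H_z(qr/s)$ for all $z\in Z_n$ and all $q,r,s$. This says that $x$ preserves every summand of

$$H_z\otimes L^2(G)=\bigoplus_{\gamma\in\Gamma}H_{z,\gamma},\qquad H_{z,\gamma}=\bigoplus_qH_z(q)\otimes\mathbb C\chi_{\gamma q}.$$

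Hence $\widetilde A_n=\prod_{(z,\gamma)\in Z_n\times\Gamma}B(H_{z,\gamma})$, with $\dim H_{z,\gamma}=d(z)$. The dual action translates the index $\gamma$. By (6),

$$H_{z,\gamma}=\bigoplus_{w,\delta}H_{w,\delta}\otimes M_{zw}(\delta/\gamma).$$

So the multiplicities of $\widetilde A_n\subset\widetilde A_{n+1}$, and the associated *standard link*, are

$$\tilde m(z,\gamma;w,\delta)=\dim M_{zw}(\delta/\gamma),\qquad\tilde\mu(z,\gamma;w,\delta)=\tilde m(z,\gamma;w,\delta)\,\frac{d(w)}{d(z)}.$$

**The positive cone of $K_0$.** Projections in matrix algebras over $\widetilde A_n$ are classified by their ranks in the blocks. Thus $K_0(\widetilde A_n)_+$ is the monoid of *rank functions*: maps $h:Z_n\times\Gamma\to\mathbb Z_{\ge0}$ with $h(z,\gamma)/d(z)$ bounded. Since $K_0$ and its positive cone commute with inductive limits [RLL, Theorem 6.3.2], $K_0(\widetilde A)_+$ is the direct limit of these monoids along the matrices $\tilde m$.

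Ueda considers three further convex sets.

- $H(\kappa)$ consists of the functions $\nu:Z\to[0,\infty)$ with $\nu(o)=1$ that are $\kappa$-harmonic, meaning $\nu(w)=\sum_z\nu(z)\kappa(z,w)$.
- $H(\tilde\mu)_\beta$ consists of the $\tilde\mu$-harmonic functions $\tilde\nu:Z\times\Gamma\to[0,\infty)$ with $\tilde\nu(o,1)=1$ and $\tilde\nu(z,\gamma)=\gamma^\beta\tilde\nu(z,1)$.
- $W_\beta$ consists of the additive maps $\psi:K_0(\widetilde A)_+\to[0,\infty]$ with $\psi[e_1]=1$ and $\psi\circ\theta^\gamma_*=\gamma^\beta\psi$ that preserve pointwise limits of increasing sequences of rank functions at each level.

> **Theorem B.** Let $C$ be the set of functions $c:Z\to[0,\infty)$ with $c(o)=1$ and
> $$c(w)=\sum_{z\in Z_{n+1}}c(z)\operatorname{Tr}\rho_{zw}^{-\beta}\qquad(w\in Z_n,\ n\ge0).\tag{7}$$
> Each of the following formulas defines an affine bijection from $C$ onto the indicated set. The sums run over level $n$.
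>
> (a) $K_\beta$: $\ \omega(a)=\sum_zc(z)\operatorname{Tr}(\rho_z^{-\beta}a|_{H_z})$ for $a\in A_n$.
>
> (b) $T_\beta$: $\ \tau(x)=\sum_{z,\gamma}\gamma^\beta c(z)\operatorname{Tr}(x|_{H_{z,\gamma}})$ for $x\in(\widetilde A_n)_+$.
>
> (c) $H(\kappa)$: $\ \nu(z)=d_\beta(z)\,c(z)$.
>
> (d) $H(\tilde\mu)_\beta$: $\ \tilde\nu(z,\gamma)=\gamma^\beta d(z)\,c(z)$.
>
> (e) $W_\beta$: $\ \psi(h)=\sum_{z,\gamma}\gamma^\beta c(z)\,h(z,\gamma)$ for $h\in K_0(\widetilde A_n)_+$.
>
> The trace in (b) is $\tau_\omega$ for the state $\omega$ in (a).

*Proof.* (a) Let $\omega\in K_\beta$. By invariance, its density on $B(H_z)$ commutes with $\rho_z$. Applying (4) to the matrix units of a common eigenbasis shows that this density is $c(z)\rho_z^{-\beta}$ for some $c(z)\ge0$. By local normality, $\omega$ has the stated form. By (6), the formulas at levels $n$ and $n+1$ agree on $(A_n)_+$ exactly when (7) holds.

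Conversely, each $c\in C$ thus defines a locally normal invariant state. For $a\in A_n\cap A(q)$ we have $\rho_za=q\,a\rho_z$ on $H_z$, which gives (4). Remark 3 shows that the state lies in $K_\beta$.

(b) By Theorem A and (a), it suffices to compute $\tau_\omega$ on one minimal projection in each block, since these values determine both $c$ and the normal trace on each $\widetilde A_n$. Let $p$ be the projection onto a line in $H_z(q)$. Then $p\otimes E_{\gamma q,\gamma q}$ is minimal in $B(H_{z,\gamma})$, and its trace is $(\gamma q)^\beta\omega(p)=\gamma^\beta c(z)$.

(c) By (6), $\kappa(z,w)=d_\beta(w)\operatorname{Tr}(\rho_{zw}^{-\beta})/d_\beta(z)$. So $d_\beta\, c$ is $\kappa$-harmonic exactly when (7) holds.

(d) We have $\sum_\gamma\gamma^\beta\dim M_{zw}(\delta/\gamma)=\delta^\beta\operatorname{Tr}\rho_{zw}^{-\beta}$. Hence (7) is equivalent to

$$\delta^\beta c(w)=\sum_{z,\gamma}\gamma^\beta c(z)\,\tilde m(z,\gamma;w,\delta).\tag{8}$$

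After multiplication by $d(w)$, this is the $\tilde\mu$-harmonicity of $\tilde\nu$.

(e) Given $\psi\in W_\beta$, let $c(z)\in[0,\infty]$ be its value on a minimal projection of the block $(z,1)$. Then $c(o)=1$. Every rank function is the limit of an increasing sequence of finitely supported ones, so additivity and scaling give the stated formula. Agreement of consecutive levels is (8), hence (7). Every $z\in Z_{n+1}$ has some $M_{zw}\ne0$, so (7) shows by induction that $c$ is finite. Conversely, for $c\in C$ the formula is consistent across levels by (8), and it defines an element of $W_\beta$ by monotone convergence. ∎

Let $1_{z,\gamma}$ be the unit of the block $(z,\gamma)$. Eliminating $c$ from Theorem B gives

$$\tau(1_{z,\gamma})=\psi[1_{z,\gamma}]=\tilde\nu(z,\gamma)=\gamma^\beta\,\frac{d(z)}{d_\beta(z)}\,\nu(z),\qquad\nu(z)=\omega(1_z).$$

These are exactly the affine isomorphisms of [U, Theorems 4.7, 4.8 and 5.5]. Parts (a) and (c) also recover, in this setting, the isomorphism $K_\beta\cong H(\kappa)$ that [U] imports from [U1].
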